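\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\lm}[1]{{}^-\!#1}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Simple comodules and fusion rules of universal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 16T15, 16T20, 20G42}
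\keywords{free Hopf algebra, cosovereign Hopf algebra, Grothendieck ring, fusion rules, continuant, two-colored quantum binomial coefficient}

\begin{abstract}
We find the simple comodules, their dimensions and their fusion rules for the free Hopf algebra on a matrix coalgebra, for its version with bijective antipode, and for all versions in which an even power of the antipode is prescribed. The base field is arbitrary. Outside the cosovereign family, every simple comodule is an explicit tensor product of ``string'' comodules, whose classes are non-commutative continuants. This corrects the multiplication table given by Chirvasitu. For the universal cosovereign Hopf algebra of any invertible matrix, cosemisimple or not, the table is governed by the vanishing of two-colored quantum binomial coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

A matrix coalgebra $M_n(k)^*$, $n\ge 2$, generates several universal Hopf algebras, according to what is required of the antipode $S$. We consider three kinds.

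(1) Takeuchi's free Hopf algebra $H(n)$ (\cite{Ta}), where nothing is required.

(2) Schauenburg's $H_\infty(n)$ (\cite{Sc}), where $S$ is bijective.

(3) The Hopf algebras $H_d(F)$ of \cite{Ch}, with $d\ge 1$ and $F\in GL(n,k)$, where $S^{2d}$ is the conjugation determined by $F$ on the generating coalgebra. For $d=1$ these are Bichon's universal cosovereign Hopf algebras (\cite{Bi1}), which include the Hopf algebras of the free unitary quantum groups.

Following \cite{Ch}, we write $\tilde H$ for any one of them. Our aim is to find the composition factors of the tensor product of any two simple $\tilde H$-comodules.

B\u anic\u a solved this problem for the free unitary quantum groups (\cite{Ba}), and Bichon for the cosemisimple $H_1(F)$ in characteristic zero (\cite{Bi2}). Chirvasitu proved in \cite[Theorem 1.1]{Ch} that, over an algebraically closed field, the simple comodules of every $\tilde H$ are labeled by the words in the iterated duals of the fundamental comodule $V$. Bichon and Riche (\cite{BR}) later gave explicit models, in all characteristics, for the simple comodules of a one-parameter family $H(q)$ of cosovereign Hopf algebras. Up to monoidal equivalence this family accounts for the $H_1(F)$ with $F$ normalizable, meaning that $\tr F$ and $\tr F^{-1}$ are both zero or both non-zero.

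According to the main result of \cite{Ch} (Theorem 1.4 together with Proposition 4.6 bis), a rule of B\u anic\u a's type holds for $H(n)$, $H_\infty(n)$ and $H_d(F)$, $d>1$, and holds for $H_1(F)$ exactly in the cosemisimple case. No table is given there for the other $H_1(F)$. The first of these assertions turns out to be incorrect. It predicts that the largest composition factor of $V\otimes V^*\otimes V$ has dimension $n^3-2n$, whereas the dimension is $n^3-n$; Remark \ref{re:error} contains a short direct check. The discrepancy grows exponentially: for $n=2$, the simple comodule attached to $(V\otimes V^*)^{\otimes m}$ has dimension $3^m$ rather than $2m+1$.

Here we determine the table for every $\tilde H$, over every field. For $H(n)$, $H_\infty(n)$ and $H_d(F)$, $d>1$, we factor each simple comodule as a tensor product of comodules attached to monotone words (Theorem \ref{th:factor}). From this we get a closed formula with at most three terms for multiplication by a generator, and a subtraction-free rule for arbitrary products (Theorem \ref{th:table}). For $H_1(F)$ we give a single formula valid for all $F$, including the non-normalizable ones (Theorem \ref{th:cosov}).

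Several ideas come from elsewhere. The shape of Theorem \ref{th:factor} was suggested by Chari and Pressley's factorization of the simple modules of quantum affine $\mathfrak{sl}_2$ along $q$-strings (\cite{CP}), although our factors do not commute and the proof is different. The link between iterated duals and Euler's continuants is due to Dyckerhoff, Kapranov and Schechtman (\cite{DKS}), and was developed for tensor categories by Coulembier and Etingof (\cite{CE}). Realizing a simple object as the image of a standard object in a costandard one is familiar from highest weight theory, which Raedschelders and Van den Bergh applied to other universal Hopf algebras in \cite{RV}. Our proofs are self-contained, and in particular do not depend on \cite{Ch}.

Section \ref{se:prelim} fixes the notation, states the theorems and compares them with earlier results. In Section \ref{se:cups} we construct the simple comodules from evaluation and coevaluation maps. The factorization is proven in Section \ref{se:factor}, and the multiplication table is derived from it in Section \ref{se:table}. Section \ref{se:cosov} deals with $H_1(F)$.

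\section{Preliminaries}\label{se:prelim}

Throughout, $k$ is an arbitrary field and $n\ge2$. Comodules are right and finite-dimensional, and $[M]$ is the class of $M$ in the Grothendieck ring $K(\tilde H)$. Results of \cite{Ch} are numbered as in the arXiv version.

Let $R$ be $\mb N$, $\mb Z$ or $\mb Z/2d$ according as $\tilde H$ is $H(n)$, $H_\infty(n)$ or $H_d(F)$. Put $F_r=I_n$ for $r\in R$, except that $F_{2d-1}=F$ in the last case. The algebra $\tilde H$ is generated by the entries of multiplicative $n\times n$ matrices $X^r=(x^r_{ij})$, $r\in R$, with relations
\begin{equation}\label{eq:rel}
X^rF_r(X^{r+1})^t=F_r,\qquad (X^{r+1})^tF_r^{-1}X^r=F_r^{-1}.
\end{equation}
Let $V_r$ be the comodule with basis $v^r_1,\dots,v^r_n$ and coaction $v^r_j\mapsto\sum_i v^r_i\otimes x^r_{ij}$. The relations \eqref{eq:rel} say exactly that the maps
\begin{align*}
c_r&:k\to V_r\otimes V_{r+1}, & c_r(1)&=\sum_{i,j}(F_r)_{ij}\,v^r_i\otimes v^{r+1}_j,\\
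e_r&:V_{r+1}\otimes V_r\to k, & e_r(v^{r+1}_i\otimes v^r_j)&=(F_r^{-1})_{ij}
\end{align*}
are colinear. These maps satisfy the zigzag identities
\begin{equation}\label{eq:zigzag}
(\id\otimes e_r)(c_r\otimes\id)=\id_{V_r},\qquad (e_r\otimes\id)(\id\otimes c_r)=\id_{V_{r+1}}.
\end{equation}
When $R=\mb Z/2$ we also have the scalars
\[
\delta_0=e_1c_0=\tr F^{-1},\qquad \delta_1=e_0c_1=\tr F.
\]

Let $A_R$ be the set of words in the alphabet $R$. For a word $x=x_1\cdots x_m$ of length $|x|=m$, put
\[
W_x=V_{x_1}\otimes\cdots\otimes V_{x_m},\qquad f_x=[W_x].
\]
We write $x^-$ for $x$ without its last letter, $\lm x$ for $x$ without its first letter, and $x(i)$ for $x$ without the letters in positions $i,i+1$. The index $i$ is an {\it ascent} if $x_{i+1}=x_i+1$, and a {\it descent} if $x_i=x_{i+1}+1$. In either case the two letters are {\it linked}. An index can be both an ascent and a descent only if $R=\mb Z/2$.

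Tensoring $c_r$ and $e_r$ with identities gives a {\it cup} $C_i:W_{x(i)}\to W_x$ for each ascent, and a {\it cap} $E_i:W_x\to W_{x(i)}$ for each descent. Define
\begin{equation}\label{eq:L}
U_x=\sum_i\im C_i,\qquad N_x=\bigcap_i\ker E_i,\qquad Q_x=W_x/U_x,\qquad L_x=\im(N_x\to Q_x),
\end{equation}
and let $u_x=[L_x]$. It is immediate that
\begin{equation}\label{eq:unlinked}
L_{xy}\cong L_x\otimes L_y\quad\text{if the last letter of $x$ is not linked to the first letter of $y$,}
\end{equation}
and similarly for $N$ and $Q$. Along the way we will recover the classification of \cite[Theorem 1.1]{Ch}, now over any field, in the following form.

\begin{proposition}\label{pr:labels}
The $L_x$, $x\in A_R$, are absolutely simple and pairwise non-isomorphic, and every simple $\tilde H$-comodule is isomorphic to one of them. Moreover, $f_x-u_x$ is a sum of classes $u_y$ with $|y|<|x|$.
\end{proposition}

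Thus our $u_x$ is the class so denoted in \cite{Ch}, and the $f_x$ form a second basis of $K(\tilde H)$.

The {\it continuant} $\ct x\in K(\tilde H)$ of a word is defined by
\[
\ct\emptyset=1,\qquad \ct r=f_r,\qquad \ct{xr}=\ct xf_r-\ct{x^-}\quad(x\ne\emptyset).
\]
Its dimension is $D_{|x|}$, where $D_0=1$, $D_1=n$ and $D_{m+1}=nD_m-D_{m-1}$. Note that $D_m\ge m+1$. Induction on $|b|$ gives Euler's identity
\begin{equation}\label{eq:euler}
\ct a\ct b=\ct{ab}+\ct{a^-}\ct{\lm b}\qquad(a,b\ne\emptyset).
\end{equation}

For the next two theorems, assume that $R\ne\mb Z/2$. A word is an {\it ascending string} if all of its indices $1\le i<|x|$ are ascents, and a {\it descending string} if all are descents. Words of length at most one are strings of both kinds. The {\it runs} $\rho_1,\dots,\rho_l$ of a word $x$ are the maximal intervals on which $x$ is a string, listed from left to right. Two consecutive runs are either disjoint, in which case the letters where they meet are not linked, or else they have opposite directions and overlap in one letter. Such a shared letter is a {\it turn} of $x$.

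\begin{definition}\label{de:pieces}
The {\it canonical factorization} $x=p_1\cdots p_l$ is built from left to right. Let $\rho_j'$ be the part of $\rho_j$ not already contained in $p_{j-1}$, with $\rho_1'=\rho_1$. Put $p_j=(\rho'_j)^-$ if $\rho_j$ overlaps $\rho_{j+1}$ and $|\rho_j'|<|\rho_{j+1}|$. Otherwise put $p_j=\rho'_j$.
\end{definition}

The $p_j$ are strings, and some of them may be empty. Our main result is the following.

\begin{theorem}\label{th:factor}
Let $\tilde H$ be $H(n)$, $H_\infty(n)$, or $H_d(F)$ with $d>1$. If $x=p_1\cdots p_l$ is the canonical factorization of $x\in A_R$, then
\[
L_x\cong L_{p_1}\otimes\cdots\otimes L_{p_l},\qquad u_x=\ct{p_1}\cdots\ct{p_l},\qquad \dim L_x=D_{|p_1|}\cdots D_{|p_l|}.
\]
\end{theorem}

For instance, $0121012$ has runs $012$, $210$, $012$, and $L_{0121012}\cong L_{012}\otimes V_1\otimes L_{012}$. Similarly $L_{(01)^m}\cong L_{01}^{\otimes m}$.

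A {\it tent} is a triple $(a,t,b)$, with $t$ a letter, such that one of $at$, $tb$ is an ascending string and the other a descending string. We call $a$ and $b$ its ascending and descending {\it sides}, in the appropriate order; they may be empty. Put $\omega(a,b)=0$ if $|a|=|b|$. Otherwise let $\omega(a,b)=\ct w$, where the {\it overhang} $w$ is what remains of the longer side after removing its $\min(|a|,|b|)+1$ letters nearest to $t$.

\begin{theorem}\label{th:table}
Let $\tilde H$ be as in Theorem \ref{th:factor}.

(a) Let $x\ne\emptyset$ and $r\in R$, and use the notation of Definition \ref{de:pieces}. If $p_lr$ is not a string, then $u_xf_r=u_{xr}$. If it is a string, then
\[
u_xf_r=u_{xr}+u_{x^-}+\epsilon\,u_{p_1\cdots p_{l-2}}.
\]
Here $\epsilon=1$ if $\rho_lr$ is a string, $l\ge2$, the runs $\rho_{l-1}$ and $\rho_l$ overlap, and $|\rho'_{l-1}|=|\rho_l|$. In all other cases $\epsilon=0$.

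(b) For every tent $(a,t,b)$,
\begin{equation}\label{eq:exchange}
\begin{aligned}
\ct a\ct{tb}&=\ct{at}\ct b+\omega(a,b)&&\text{if }|a|\ge|b|,\\
\ct{at}\ct b&=\ct a\ct{tb}+\omega(a,b)&&\text{if }|a|\le|b|.
\end{aligned}
\end{equation}

(c) Any product $\ct{a_1}\cdots\ct{a_s}$ of continuants of strings, and in particular any $u_xu_y$, is expanded in the basis of simple classes as follows. Let $w=a_1\cdots a_s$. Merge the factors lying in the same run of $w$ by \eqref{eq:euler}. Then go through the turns of $w$ from left to right, using \eqref{eq:exchange} to put each one in the factor prescribed by Definition \ref{de:pieces}. The result is $u_w$ plus a sum of products of smaller total length, which are treated in the same way. Each step replaces a left hand side of \eqref{eq:euler} or \eqref{eq:exchange} by the right hand side, so no subtraction occurs.
\end{theorem}

As an illustration,
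\[
u_{010}u_{121}=\ct{01}\ct0\ct{12}\ct1=\ct{01}\ct{012}\ct1+\ct{01}\ct2\ct1=u_{010121}+u_{0121}+u_{01}+1.
\]
For $n=2$ the dimensions are $6\cdot 6=24+8+3+1$.

Now let $R=\mb Z/2$. For $\alpha,\beta\ge0$, form the Gaussian binomial coefficient from the quantum integers $[j]=(q^j-q^{-j})/(q-q^{-1})$. It is an integer polynomial in $[2]$ having the parity of $\alpha\beta$, so
\[
\qbin{\alpha+\beta}{\alpha}=[2]^\eta\,G_{\alpha,\beta}([2]^2),\qquad \eta\in\{0,1\},\quad \eta\equiv\alpha\beta\pmod 2,
\]
for an integer polynomial $G_{\alpha,\beta}$. For $r\in\mb Z/2$, set
\[
B_r(\alpha,\beta)=\delta_r^\eta\,G_{\alpha,\beta}(\delta_0\delta_1)\in k,\qquad
\chi_{r,m}=\sum_{\substack{\alpha+\beta=m\\ B_r(\alpha,\beta)\ne0}}z^{\alpha-\beta}\in\mb Z[z,z^{-1}].
\]
The $B_r(\alpha,\beta)$ are the two-colored quantum binomial coefficients of \cite{EW,Ha}. Since $\chi_{r,m}$ is symmetric under $z\mapsto z^{-1}$ and has leading term $z^m$, the $\chi_{r,m}$ with $r$ fixed form a basis of $\mb Z[z+z^{-1}]$. Let $w(r,m)$ be the alternating word of length $m$ starting with $r$.

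\begin{theorem}\label{th:cosov}
Let $\tilde H=H_1(F)$, with $F\in GL(n,k)$ arbitrary.

(a) Each $L_x$ is the tensor product of the $L_w$, where $w$ runs in order through the maximal alternating subwords of $x$. If $\chi_{r,m}=\sum_j\gamma_j(z+z^{-1})^j$, then
\[
u_{w(r,m)}=\sum_j\gamma_jf_{w(r,j)}.
\]
In particular, $\dim L_{w(r,m)}$ is the value of $\chi_{r,m}$ at $z+z^{-1}=n$.

(b) Write two non-empty words as $x=x'w(r,m)$ and $y=w(s,m')y'$, with $m$ and $m'$ maximal. If $s\ne r+m$ in $\mb Z/2$, then $u_xu_y=u_{xy}$. Otherwise, write $\chi_{r,m}\chi_{s,m'}=\sum_j\kappa_j\chi_{r,j}$. Then all $\kappa_j\ge0$, and
\[
u_xu_y=\sum_{j>0}\kappa_j\,u_{x'w(r,j)y'}+\kappa_0\,u_{x'}u_{y'}.
\]
\end{theorem}

For normalizable $F$ the $\chi_{r,m}$ are the simple characters of quantum $SL(2)$, and we regard that case as essentially contained in \cite{Bi2,BR}. The reduction to $H(q)$ used in those papers is unavailable when exactly one of $\delta_0,\delta_1$ vanishes. A related result is Hazi's theorem that the two-colored Jones--Wenzl projector on $m$ strands exists precisely when the $B_r(\alpha,\beta)$ with $\alpha+\beta=m$ are all invertible (\cite[Theorem A]{Ha}). Theorem \ref{th:cosov} also describes the simple comodule when there is no such projector.

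We finish with the comparison with \cite{Ch}. For any $R$, the rule in \cite[Proposition 4.6 bis]{Ch} would give $u_xf_r=u_{xr}+u_{x^-}$ when $r$ is linked to the last letter of $x$, and $u_xf_r=u_{xr}$ otherwise. The solution of this recursion is
\[
u^\odot_x=\ct{w_1}\cdots\ct{w_s},
\]
where $x=w_1\cdots w_s$ is cut between every two adjacent unlinked letters. Corollaries \ref{co:compare} and \ref{co:cosemisimple} settle when this prediction is right.

\begin{remark}\label{re:error}
Let $R\ne\mb Z/2$. The inequality $u_{010}\ne u^\odot_{010}$ can be checked independently of our theorems. By \eqref{eq:zigzag}, $W_{010}\cong V_0\oplus Y$ with $\dim Y=n^3-n$. The basis of $\tilde H$ in \cite[Proposition 2.1]{Ch} contains the $n^2$ elements $x^0_{ij}$, and also the $(n^3-n)^2$ monomials
\[
x^0_{i_1j_1}x^1_{i_2j_2}x^0_{i_3j_3},\qquad (j_1,j_2)\ne(n,n),\quad (i_2,i_3)\ne(1,1).
\]
All of these are coefficients of $W_{010}$. So the coefficient coalgebra of $Y$ has dimension at least $(\dim Y)^2$, and $Y$ is simple. On the other hand, $u^\odot_{010}$ has dimension $n^3-2n$.

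The gap is in the proof of \cite[Proposition 4.6]{Ch}. The class studied there is $u'_x=f_x-\bigvee_if_{x(i)}$, where the supremum is taken over the ascents and descents. For $x=010$ the supremum counts $f_0$ once, while that proposition counts it twice. Keeping the literal definition of $u'_x$ does not rescue the claim that $u'_x$ is simple, because $u'_{0101}=f_{01}^2-f_{01}=u_{01}^2+u_{01}$. Theorem 1.1 and Corollary 1.2 of \cite{Ch} are unaffected.
\end{remark}

\section{Making do with cups and caps}\label{se:cups}

We will need cups and caps on one family of spaces other than the $W_x$, so we axiomatize their properties. A set $X$ of words is {\it closed} if $x(i)\in X$ whenever $x\in X$ and $i$ is an ascent or descent of $x$. When cups and caps are composed, the letters surviving a deletion keep the position numbers they had in $x$. For $|i-j|\ge2$, we write $x(i,j)$ for the result of both deletions.

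\begin{definition}\label{de:system}
A {\it system} $M$ on a closed set $X$ consists of finite-dimensional spaces $M_x$, $x\in X$, with linear maps $C_i:M_{x(i)}\to M_x$ for the ascents and $E_i:M_x\to M_{x(i)}$ for the descents. They must satisfy the following relations whenever these make sense:
\begin{gather*}
C_iC_j=C_jC_i,\qquad E_iE_j=E_jE_i,\qquad E_jC_i=C_iE_j\qquad(|i-j|\ge2),\\
E_jC_i=\id\quad(|i-j|=1),\qquad E_iC_i=\delta_{x_i}\id\quad(R=\mb Z/2).
\end{gather*}
The system is {\it exact} if the following hold for every $x\in X$ and every vector space $Z$.
\begin{enumerate}
\item[(C)] Given maps $g_i:M_{x(i)}\to Z$, one for each ascent, with $g_iC_j=g_jC_i$ for $|i-j|\ge2$, there is $g:M_x\to Z$ with $gC_i=g_i$ for all $i$.
\item[(E)] Given maps $h_i:Z\to M_{x(i)}$, one for each descent, with $E_jh_i=E_ih_j$ for $|i-j|\ge2$, there is $h:Z\to M_x$ with $E_ih=h_i$ for all $i$.
\end{enumerate}
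\end{definition}

Note that $x(i)=x(j)$ when $i$ is an ascent, $j$ is a descent and $|i-j|=1$. Direct sums of exact systems are exact. We define $U_x(M)$, $N_x(M)$, $Q_x(M)$ and $L_x(M)$ as in \eqref{eq:L}. They are modules over the algebra $\End(M)$ of families $(\phi_x)\in\prod_x\End(M_x)$ commuting with all cups and caps. By \eqref{eq:zigzag}, the $W_x$ form a system $W$ on $A_R$.

The following test for exactness is a linear version of the diamond lemma (\cite{Be}).

\begin{lemma}\label{le:monomial}
Fix $x$ and an integer $\ell\ge2$. Suppose that the spaces $M_x$, $M_{x(i)}$, $M_{x(i,j)}$, for ascents $i,j$, have bases indexed by the $\{1,\dots,\ell\}$-valued sequences on the surviving positions. Suppose that each cup $C_i$ between these spaces sends a basis sequence $w$ to a combination of sequences obtained from $w$ by inserting, in positions $i,i+1$, a pair lexicographically at most $(\ell,1)$. Suppose finally that $(\ell,1)$ always occurs with non-zero coefficient. Then (C) holds at $x$.

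If the transposes of the caps satisfy the same hypotheses, then (E) holds at $x$.
\end{lemma}

\begin{proof}
Order the sequences lexicographically. Write $i*w$ for $w$ with $(\ell,1)$ inserted at $i,i+1$. It is the leading term of $C_iw$, and $w\mapsto i*w$ is strictly increasing. We define $g$ on the basis vectors $v$ of $M_x$ in increasing order, making sure that $gC_iw=g_iw$ whenever $i*w\le v$.

If $v$ is not of the form $i*w$, put $g(v)=0$. Otherwise pick one expression $v=i*w$, and define $g(v)$ by the equation $gC_iw=g_iw$. Suppose that also $v=j*w'$ with $j\ne i$. Since $\ell\ne1$, we have $|i-j|\ge2$. Let $v_0$ be $v$ with both pairs removed. Then
\[
(gC_i-g_i)C_jv_0=(gC_j-g_j)C_iv_0.
\]
The leading term of $C_jv_0$ is $w$, so the left side vanishes by induction and the choice of $g(v)$. The leading term of $C_iv_0$ is $w'$, so by induction the right side is a non-zero multiple of $(gC_j-g_j)w'$. Hence $gC_jw'=g_jw'$, as required.

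The last statement follows by transposition.
\end{proof}

\begin{corollary}\label{co:exact}
The system $W$ is exact.
\end{corollary}

\begin{proof}
Fix $x$, and choose bases of the tensor factors of $W_x$ one position at a time, from left to right. Suppose that $i$ is an ascent and that $(b_s)$ is the basis chosen at position $i$. As $c_{x_i}$ is non-degenerate, there is a basis $(b'_s)$ at position $i+1$ with $c_{x_i}(1)=\sum_sb_s\otimes b'_{n+1-s}$. With these choices Lemma \ref{le:monomial} applies, with $\ell=n$, and gives (C). The transposes of the $e_r$ are also non-degenerate tensors, so a second choice of bases gives (E).
\end{proof}

\begin{lemma}\label{le:extend}
Let $M$ be an exact system on $X$, and let $X'\subseteq X$ be closed. Then the restriction map $\End(M)\to\End(M|_{X'})$ is onto.
\end{lemma}

\begin{proof}
We extend a family $\phi$ to the words $x\notin X'$ by induction on their length. No word of $X'$ has such an $x$ as a deletion. Hence we need only find $\phi_x$ with
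\[
\phi_xC_i=C_i\phi_{x(i)},\qquad E_j\phi_x=\phi_{x(j)}E_j
\]
for all ascents $i$ and descents $j$ of $x$. By (C) there is $g\in\End(M_x)$ satisfying the first set of equations, and by (E) there is $h\in\End(M_x)$ satisfying the second. We have
\[
E_j(g-h)C_i=E_jC_i\phi_{x(i)}-\phi_{x(j)}E_jC_i=0,
\]
because $E_jC_i$ is either a scalar or a composite of a cap and a cup between words shorter than $x$. Thus $g-h$ maps $U_x(M)$ into $N_x(M)$. If $\pi$ is a linear projection of $M_x$ onto $U_x(M)$, then $\phi_x=h+(g-h)\pi$ satisfies both sets of equations.
\end{proof}

\begin{proposition}\label{pr:simples}
Let $M$ be an exact system on a finite closed set $X$, and let $\mc A=\End(M)$. The non-zero $L_x(M)$, $x\in X$, are absolutely simple and pairwise non-isomorphic, and they exhaust the simple $\mc A$-modules. The class $[M_x]-[L_x(M)]$ is a sum of classes $[L_y(M)]$ with $|y|<|x|$. Finally,
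\begin{equation}\label{eq:dim}
\dim\mc A=\sum_{x\in X}\dim N_x(M)\,\dim Q_x(M).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the size of $X$, and drop $M$ from the notation. Let $x\in X$ have maximal length, so that $X'=X\setminus\{x\}$ is closed. By Lemma \ref{le:extend}, $\mc A$ maps onto $\mc A'=\End(M|_{X'})$. The kernel is
\[
J=\{\phi\in\End(M_x):\phi(U_x)=0,\ \phi(M_x)\subseteq N_x\}\cong\Hom(Q_x,N_x),
\]
which gives \eqref{eq:dim}.

Since $L_x$ is a subspace of $Q_x$ and a quotient of $N_x$, every linear endomorphism of $L_x$ is induced by an element of $J$. So if $L_x\ne0$, it is absolutely simple and is not an $\mc A'$-module. In the filtration $0\subseteq U_x\subseteq U_x+N_x\subseteq M_x$ the middle layer is $L_x$. The other two layers are killed by $J$, and so are $\mc A'$-modules.

The finite-dimensional algebra $\mc A$ acts faithfully on $\bigoplus_yM_y$, so each simple $\mc A$-module is a composition factor of some $M_y$. It is therefore either $L_x$ or a simple $\mc A'$-module, and the classification follows by induction.

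For the statement about $[M_x]$ with $x$ arbitrary, use Lemma \ref{le:extend} to replace $X$ by the smallest closed set containing $x$. All other words in that set are shorter than $x$, and the filtration above gives the claim.
\end{proof}

For a finite closed set $X$, let $\tilde H_X\subseteq\tilde H$ be the sum of the coefficient coalgebras of the $W_x$, $x\in X$.

\begin{corollary}\label{co:dual}
The dual algebra of $\tilde H_X$ is $\End(W|_X)$. Consequently, Proposition \ref{pr:labels} holds provided that every $L_x$ is non-zero.
\end{corollary}

\begin{proof}
The free algebra on the $x^r_{ij}$ is $\bigoplus_xW_x^*\otimes W_x$, and its linear dual is $\prod_x\End(W_x)$. The ideal generated by \eqref{eq:rel} is spanned by the elements $\xi\otimes\gamma(w)-(\xi\circ\gamma)\otimes w$, where $\gamma:W_y\to W_x$ is a cup or a cap, $w\in W_y$ and $\xi\in W_x^*$. Taking annihilators gives $\tilde H^*=\End(W)$, compatibly with the actions on the $W_x$.

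Now $\tilde H_X^*$ is the image of $\tilde H^*$ in $\prod_{x\in X}\End(W_x)$. This image is $\End(W|_X)$ by Lemma \ref{le:extend}. Every comodule is a comodule over some $\tilde H_X$, so the second statement follows from Proposition \ref{pr:simples}.
\end{proof}

The non-vanishing of $L_x$ will follow from the dimension formulas in Theorems \ref{th:factor} and \ref{th:cosov}, whose proofs do not assume it. We record one more consequence of exactness.

\begin{lemma}\label{le:sequences}
Let $t=s+1$ in $R$. If the word $a$ ends in $s$ and the word $b$ begins with $s$, then $c_s$ and $e_s$ induce exact sequences of comodules
\begin{gather*}
0\to Q_{a^-}\to Q_a\otimes V_t\to Q_{at}\to0,\\
0\to N_{tb}\to V_t\otimes N_b\to N_{\lm b}\to0.
\end{gather*}
Their mirror images, for an ascent at the beginning of a word and a descent at the end, are exact as well. In particular, $[Q_x]=\ct x$ if all indices of $x$ are ascents, and $[N_x]=\ct x$ if all are descents.
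\end{lemma}

\begin{proof}
Let $m=|a|$. The cup $C_m:W_{a^-}\to W_{at}$ maps $U_{a^-}$ into $U_a\otimes V_t$, and $U_{at}=U_a\otimes V_t+\im C_m$. This gives the first sequence, except for injectivity on the left. Apply (C) to the word $at$, taking for $g_m$ the projection $W_{a^-}\to Q_{a^-}$, and $g_i=0$ for $i<m$. These maps are compatible, since $g_m$ kills the cups of $a^-$. The resulting $g$ vanishes on $U_a\otimes V_t$, and induces a left inverse of $Q_{a^-}\to Q_a\otimes V_t$.

Dually, only surjectivity is in question in the second sequence. Apply (E) to $tb$, taking for $h_1$ the inclusion $N_{\lm b}\to W_{\lm b}$, and $h_i=0$ for $i>1$. This produces a right inverse. The mirror images are proven in the same way, and the last assertion follows from the recursion defining $\ct x$.
\end{proof}

\section{Factorization}\label{se:factor}

In this section and the next, $R\ne\mb Z/2$. An ascending string $p$ then has no caps, so $L_p=Q_p$. A descending string has no cups, so $L_p=N_p$. In both cases $u_p=\ct p$, by Lemma \ref{le:sequences}.

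For a tent $(a,t,b)$ there is a colinear map $\mu$ which moves $t$ from the descending side to the ascending side. If $a$ is the ascending side, it is the composite
\[
\mu:Q_a\otimes N_{tb}\hookrightarrow Q_a\otimes V_t\otimes N_b\twoheadrightarrow Q_{at}\otimes N_b.
\]
If $b$ is the ascending side, it is the analogous map $N_{at}\otimes Q_b\to N_a\otimes Q_{tb}$. The next lemma shows that $\mu$ always has maximal rank. For sides whose lengths differ by one, it corresponds to exact triangles of continuant complexes found in \cite{DKS} and \cite[Section 2.2]{CE}.

\begin{lemma}\label{le:tent}
If the sides of a tent have equal length, then $\mu$ is bijective. Otherwise, let $w$ be the overhang. If the ascending side is longer, $\mu$ is surjective with kernel $L_w$. If the descending side is longer, $\mu$ is injective with cokernel $L_w$.
\end{lemma}

\begin{proof}
We treat the case where $a$ is the ascending side; the other case is its mirror image. If both sides are empty, $\mu$ is the identity. If only $b$ is empty, or only $a$, the claim is the first or the second sequence of Lemma \ref{le:sequences}, respectively.

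Suppose that both sides are non-empty. Then $a=a^-s$ and $b=s\,\lm b$, where $t=s+1$. Inside $Y=Q_a\otimes V_t\otimes N_b$, consider the subcomodules
\[
Y_1=Q_a\otimes N_{tb},\qquad Y_2=Q_{a^-}\otimes N_b,
\]
the second being embedded by the cup. By Lemma \ref{le:sequences},
\[
Y/Y_1\cong Q_a\otimes N_{\lm b},\qquad Y/Y_2\cong Q_{at}\otimes N_b,
\]
and $\mu$ is the natural map $Y_1\to Y/Y_2$. The natural map $\mu':Y_2\to Y/Y_1$ has the same kernel $Y_1\cap Y_2$ and the same cokernel $Y/(Y_1+Y_2)$.

Now $\mu':Q_{a^-}\otimes N_b\to Q_a\otimes N_{\lm b}$ is induced by $E_{|a|+1}C_{|a|}$, which is the identity of $W_{a^-}\otimes V_s\otimes W_{\lm b}$ by \eqref{eq:zigzag}. Hence $\mu'$ is the map $\mu$ of the smaller tent $(a^-,s,\lm b)$. That tent has the same difference of side lengths and the same overhang, so the lemma follows by induction.
\end{proof}

Fix a word $x$ with runs $\rho_1,\dots,\rho_l$. A {\it cutting} $\sigma$ assigns each turn of $x$ to one of the two runs containing it. It yields a factorization $x=p^\sigma_1\cdots p^\sigma_l$, where $p_j^\sigma$ is $\rho_j$ without the turns assigned to its neighbors. Definition \ref{de:pieces} describes one cutting, which we call canonical.

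Let $t$ be the turn shared by $\rho_j$ and $\rho_{j+1}$. Then $p_j^\sigma p^\sigma_{j+1}=atb$ for a tent $(a,t,b)$, the {\it tent of $\sigma$ at $t$}. It does not depend on where $\sigma$ puts $t$ itself.

\begin{lemma}\label{le:longer}
Suppose that $\sigma$ agrees with the canonical cutting at all turns to the left of $t$. In the tent of $\sigma$ at $t$, the side to which the canonical cutting assigns $t$ is at least as long as the other side.
\end{lemma}

\begin{proof}
The hypothesis gives $at=\rho'_j$. Also $|\rho_{j+1}|-2\le|b|\le|\rho_{j+1}|-1$. If the canonical cutting sends $t$ to the left, then $|\rho'_j|\ge|\rho_{j+1}|$, so $|a|\ge|\rho_{j+1}|-1\ge|b|$. Otherwise $|\rho'_j|<|\rho_{j+1}|$, so $|a|\le|\rho_{j+1}|-2\le|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:factor}]
We will factor $N_x\to Q_x$ as a surjection onto the desired tensor product, followed by an injection.

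For a cutting $\sigma$, call an ascent or descent {\it internal} if its two letters lie in the same $p_j^\sigma$. Let $N^\sigma\subseteq W_x$ be the common kernel of the internal caps, and $U^\sigma\subseteq W_x$ the sum of the images of the internal cups. The map $N^\sigma\to W_x/U^\sigma$ is the tensor product of the maps $N_{p_j^\sigma}\to Q_{p_j^\sigma}$. Therefore
\[
L^\sigma:=N^\sigma/(N^\sigma\cap U^\sigma)\cong L_{p_1^\sigma}\otimes\cdots\otimes L_{p_l^\sigma}.
\]
Suppose that $\sigma'$ is obtained from $\sigma$ by moving one turn $t$ from its descending run to its ascending run. Then $N^\sigma\subseteq N^{\sigma'}$ and $U^\sigma\subseteq U^{\sigma'}$, so the identity of $W_x$ induces a map $L^\sigma\to L^{\sigma'}$. Under the isomorphisms above this map is $\id\otimes\mu\otimes\id$, where $\mu$ belongs to the tent of $\sigma$ at $t$.

Let $\sigma_\downarrow$ assign every turn to its descending run, let $\sigma_\uparrow$ assign every turn to its ascending run, and let $\sigma_0$ be the canonical cutting. Every descent is internal for $\sigma_\downarrow$, and every ascent is internal for $\sigma_\uparrow$. So $N^{\sigma_\downarrow}=N_x$ and $U^{\sigma_\uparrow}=U_x$, and the map $N_x\to Q_x$ factors as
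\[
N_x\twoheadrightarrow L^{\sigma_\downarrow}\longrightarrow L^{\sigma_0}\longrightarrow L^{\sigma_\uparrow}\hookrightarrow Q_x.
\]

Pass from $\sigma_\downarrow$ to $\sigma_0$ by moving the turns at which they differ one at a time, {\it from left to right}. When $t$ is moved, all turns to its left are already in canonical position, and $t$ moves into its own. By Lemma \ref{le:longer} the ascending side is at least as long as the descending side. So each step is surjective, by Lemma \ref{le:tent}.

Pass from $\sigma_0$ to $\sigma_\uparrow$ by moving the turns {\it from right to left}. When $t$ is moved, all turns to its left are still in canonical position, and $t$ leaves its own. This time the descending side is at least as long as the ascending side, so each step is injective.

The image $L_x$ of $N_x\to Q_x$ is therefore isomorphic to $L^{\sigma_0}$. The formulas for $u_x$ and $\dim L_x$ follow, since $u_p=\ct p$ for every string $p$.
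\end{proof}

In particular $L_x\ne0$, and Corollary \ref{co:dual} gives Proposition \ref{pr:labels} for $R\ne\mb Z/2$.

\begin{corollary}\label{co:compare}
Let $R\ne\mb Z/2$. If $x$ has no turn, then $u_x=u_x^\odot$. If $x$ has a turn, then $\dim u_x>\dim u^\odot_x$.
\end{corollary}

\begin{proof}
By \eqref{eq:unlinked} we may assume that all adjacent letters of $x$ are linked, so that $u^\odot_x=\ct x$. If there is no turn, $x$ is a string. Otherwise at least two of the $p_j$ are non-empty, and \eqref{eq:euler} gives $D_iD_j>D_{i+j}$ for $i,j\ge1$.
\end{proof}

\section{The multiplication table}\label{se:table}

We first observe that, for a canonical factorization $x=p_1\cdots p_l$,
\begin{equation}\label{eq:prefix}
\ct{p_1}\cdots\ct{p_j}=u_{p_1\cdots p_j}\qquad(0\le j\le l).
\end{equation}
Indeed, $L_{p_1}\otimes\cdots\otimes L_{p_j}$ is simple, being a tensor factor of the simple comodule $L_x$. Its class is $f_{p_1\cdots p_j}$ plus a combination of $f_y$ for shorter words $y$, and this identifies it by Proposition \ref{pr:labels}.

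\begin{proof}[Proof of Theorem \ref{th:table} (b) and (c)]
Part (b) is Lemma \ref{le:tent}, read in $K(\tilde H)$.

For (c), discard the empty $a_i$, and assign each remaining one to a run of $w$ containing it. There is a choice only when $a_i$ consists of a single turn, and either choice will do. This determines a cutting $\sigma$ of $w$. The factors assigned to $\rho_j$ are consecutive, and their concatenation is $p^\sigma_j$. Merging them by \eqref{eq:euler} gives $\ct{p_1^\sigma}\cdots\ct{p_l^\sigma}$, plus products of continuants of strings of smaller total length.

Now correct the turns from left to right. By Lemma \ref{le:longer}, a misplaced turn always moves to a side at least as long as the one it leaves. So \eqref{eq:exchange} applies from left to right, and the term containing $\omega$ is zero or has smaller total length. At the end the cutting is canonical, and the main term is $u_w$ by Theorem \ref{th:factor}. The procedure terminates by induction on $|w|$.
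\end{proof}

\begin{proof}[Proof of Theorem \ref{th:table} (a)]
Let $s$ be the last letter of $x$, and note that $p_l=\rho_l'$ is non-empty. We use repeatedly that $p_j$ depends only on $\rho_1,\dots,\rho_{j+1}$ and their overlaps. If $s$ and $r$ are not linked, the claim is \eqref{eq:unlinked}. Assume from now on that they are linked.

{\it Case 1: $\rho_lr$ is not a string.} The runs of $xr$ are $\rho_1,\dots,\rho_l,sr$. If $|p_l|\ge2$, then $p_lr$ is not a string, and the canonical factors of $xr$ are $p_1,\dots,p_l,r$. So $u_xf_r=u_{xr}$. If $p_l=s$, the canonical factors of $xr$ are $p_1,\dots,p_{l-1},\emptyset,sr$. Then \eqref{eq:prefix} gives
\[
u_xf_r=u_{x^-}f_sf_r=u_{x^-}(\ct{sr}+1)=u_{xr}+u_{x^-}.
\]

{\it Case 2: $\rho_lr$ is a string, and $\rho_l$ overlaps no other run of $x$.} Write $x=y\rho_l$. By \eqref{eq:euler} and \eqref{eq:unlinked},
\[
u_xf_r=u_y(\ct{\rho_lr}+\ct{\rho_l^-})=u_{xr}+u_{x^-}.
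\]

{\it Case 3: $\rho_lr$ is a string, and $\rho_l$ overlaps $\rho_{l-1}$.} Write $\rho'_{l-1}=at$, $\rho_l=tb$ and $y=p_1\cdots p_{l-2}$. Then $x=yatb$ and $b\ne\emptyset$. For $b'\in\{b^-,b,br\}$, Theorem \ref{th:factor} and \eqref{eq:prefix} give
\[
u_{yatb'}=\begin{cases}u_y\ct{at}\ct{b'}&\text{if }|b'|\le|a|,\\ u_y\ct a\ct{tb'}&\text{if }|b'|\ge|a|.\end{cases}
\]
The two expressions agree when $|b'|=|a|$, by \eqref{eq:exchange}.

If $|b|<|a|$, use the first expression and $\ct bf_r=\ct{br}+\ct{b^-}$. If $|b|>|a|$, use the second and $\ct{tb}f_r=\ct{tbr}+\ct{tb^-}$. Either way, $u_xf_r=u_{xr}+u_{x^-}$. If $|b|=|a|$, the second expression gives
\[
u_xf_r=u_{xr}+u_y\ct a\ct{tb^-}=u_{xr}+u_y(\ct{at}\ct{b^-}+1)=u_{xr}+u_{x^-}+u_y,
\]
because the tent $(a,t,b^-)$ has empty overhang. This is precisely the case $\epsilon=1$.
\end{proof}

\section{The cosovereign case}\label{se:cosov}

Now let $\tilde H=H_1(F)$, so that every index of an alternating word carries both a cup and a cap. We compare $W$ with a second exact system, which has weight spaces and in which $L_x$ can be computed directly. It is a two-colored form of the path model for Temperley--Lieb algebras (see \cite{GHJ}), with generic weights.

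Fix $r\in\mb Z/2$ and $m_0\ge0$. The set $X$ of words $w(r,m)$ with $m\le m_0$ and $m\equiv m_0\pmod2$ is closed. Let $k'=k(\tau)$, with $\tau$ an indeterminate, and define $\nu_h\in k'$ for $h\in\mb Z$ by
\begin{equation}\label{eq:nu}
\nu_0=1,\qquad\nu_1=\tau,\qquad \nu_{h+1}+\nu_{h-1}=-\delta_{r+h}\nu_h.
\end{equation}
Any two consecutive $\nu_h$ form a basis of $k+k\tau$, so none of them is zero.

For $x=w(r,m)\in X$, let $P_x$ be the $k'$-space with basis $\{-,+\}^m$. We view a basis element $\pi$ as a path in $\mb Z$, with heights $h_0(\pi)=0,h_1(\pi),\dots,h_m(\pi)$. If $\pi'$ has length $i-1$ and ends at height $h$, put
\begin{gather*}
C_i(\pi'\pi'')=\nu_h^{-1}\bigl(\pi'(+-)\pi''-\pi'(-+)\pi''\bigr),\\
E_i\bigl(\pi'(+-)\pi''\bigr)=-\nu_{h+1}\,\pi'\pi'',\qquad E_i\bigl(\pi'(-+)\pi''\bigr)=\nu_{h-1}\,\pi'\pi'',
\end{gather*}
and let $E_i$ kill $\pi'(++)\pi''$ and $\pi'(--)\pi''$.

\begin{lemma}\label{le:paths}
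These maps make $P$ an exact system on $X$, over $k'$.
\end{lemma}

\begin{proof}
Inserting or deleting $+-$ or $-+$ does not change the other heights, which gives the relations for $|i-j|\ge2$. Since $h\equiv i-1\pmod 2$, we have $x_i=r+h$. So \eqref{eq:nu} shows that $E_iC_i$ is the scalar $-(\nu_{h+1}+\nu_{h-1})/\nu_h=\delta_{x_i}$.

Consider a path whose $i$-th step starts at height $h$. If this step is $+$, then $E_{i+1}C_i$ multiplies the path by $\nu_h^{-1}\nu_h$, and $E_iC_{i+1}$ multiplies it by $(-\nu_{h+1}^{-1})(-\nu_{h+1})$. If the step is $-$, the factors are $(-\nu_h^{-1})(-\nu_h)$ and $\nu_{h-1}^{-1}\nu_{h-1}$. All four equal $1$, so $P$ is a system.

Exactness follows from Lemma \ref{le:monomial}, with $\ell=2$ and the symbols $-,+$ in the roles of $1,2$.
\end{proof}

Cups and caps preserve the endpoint of a path. Hence $P=\bigoplus_hP^h$ as a system, where $P^h$ is spanned by the paths ending at $h$.

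\begin{lemma}\label{le:character}
For $x=w(r,m)\in X$, we have $\sum_h\dim L_x(P^h)\,z^h=\chi_{r,m}$.
\end{lemma}

\begin{proof}
Let $\alpha+\beta=m$, and consider the paths with $\alpha$ steps $+$ and $\beta$ steps $-$. Any two are connected by swaps of adjacent steps. Therefore $Q_x(P^{\alpha-\beta})$ is one-dimensional, and the quotient map is the sum of the coefficients. For the same reason $N_x(P^{\alpha-\beta})$ is one-dimensional, spanned by $\sum_\pi\bigl(\prod_{i=0}^m\nu_{h_i(\pi)}^{-1}\bigr)\pi$. So $L_x(P^{\alpha-\beta})$ has dimension $1$ or $0$ according as
\[
Z(\alpha,\beta)=\sum_\pi\prod_{i=0}^m\nu_{h_i(\pi)}^{-1}
\]
is non-zero or zero. The lemma will follow from the identity
\begin{equation}\label{eq:Z}
Z(\alpha,\beta)=(-1)^{\alpha\beta}B_r(\alpha,\beta)\prod_{h=-\beta}^{\alpha}\nu_h^{-1}.
\end{equation}

After clearing denominators, \eqref{eq:Z} is a polynomial identity in $\delta_0,\delta_1,\tau$ with integer coefficients. It therefore suffices to prove it for generic complex values. Write $\delta_r=-\lambda[2]$ and $\delta_{r+1}=-\lambda^{-1}[2]$, with $\lambda$ and $q$ generic. Then $(-1)^{\alpha\beta}B_r(\alpha,\beta)=\lambda^\eta\qbin m\alpha$, where $\eta\in\{0,1\}$ is the parity of $\alpha\beta$.

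Put $\tilde\nu_h=\nu_h$ for even $h$, and $\tilde\nu_h=\lambda^{-1}\nu_h$ for odd $h$. Then $\tilde\nu_{h+1}+\tilde\nu_{h-1}=[2]\tilde\nu_h$, so $\tilde\nu_h$ is a linear combination of $q^h$ and $q^{-h}$. Checking on these two sequences, we find
\begin{equation}\label{eq:plucker}
[\alpha+\beta]\,\tilde\nu_{\alpha-\beta}=[\alpha]\,\tilde\nu_\alpha+[\beta]\,\tilde\nu_{-\beta}.
\end{equation}
Define $\tilde Z$ like $Z$, using $\tilde\nu$. We claim that
\[
\tilde Z(\alpha,\beta)=\qbin{\alpha+\beta}\alpha\prod_{h=-\beta}^\alpha\tilde\nu_h^{-1}.
\]
If $\alpha\beta=0$, there is only one path and this is clear. Otherwise, removing the last step gives
\[
\tilde\nu_{\alpha-\beta}\tilde Z(\alpha,\beta)=\tilde Z(\alpha-1,\beta)+\tilde Z(\alpha,\beta-1).
\]
The claimed expression satisfies the same recursion by \eqref{eq:plucker}, which proves the claim.

Finally, each path has $\lceil m/2\rceil$ odd heights, while the interval $[-\beta,\alpha]$ contains $\lceil\alpha/2\rceil+\lceil\beta/2\rceil=\lceil m/2\rceil+\eta$ odd integers. Passing back from $\tilde\nu$ to $\nu$ thus introduces the factor $\lambda^\eta$, and \eqref{eq:Z} follows.
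\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cosov}]
(a) The first assertion is \eqref{eq:unlinked}. For the second, let $W'=W|_X\otimes k'$, which is exact by Corollary \ref{co:exact} applied over $k'$. Consider the exact system $M=W'\oplus P$. By Proposition \ref{pr:simples}, there is an integer matrix $(\theta_{xy})_{x,y\in X}$, unitriangular with respect to length, such that
\[
[M_x]=\sum_y\theta_{xy}[L_y(M)]
\]
in the Grothendieck group of $\End(M)$-modules.

Let $M'$ be one of the summands $W'$, $P^h$, and let $\varepsilon\in\End(M)$ be the projection onto it. Multiplication by $\varepsilon$ is an exact functor to modules over $\varepsilon\End(M)\varepsilon=\End(M')$. It sends $M_x$ to $M'_x$, and $L_y(M)$ to $L_y(M')$. So the same relations hold for $M'$, with the same matrix $\theta$.

Take $M'=P^h$, pass to dimensions and sum over $h$. Lemma \ref{le:character} gives
\[
(z+z^{-1})^{|x|}=\sum_y\theta_{xy}\,\chi_{r,|y|}.
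\]
Next take $M'=W'$. We have $\End(W')=\End(W|_X)\otimes k'$ and $L_y(W')=L_y\otimes k'$. By Proposition \ref{pr:simples}, extension of scalars identifies the two Grothendieck groups, since it matches their bases of simple modules. With Corollary \ref{co:dual} we obtain
\[
f_x=\sum_y\theta_{xy}\,u_y\quad\text{in }K(\tilde H).
\]
Inverting $\theta$ in the last two displays proves the formula for $u_{w(r,m)}$, and hence the dimension formula.

As $n\ge2$, there is a real $z_0>0$ with $z_0+z_0^{-1}=n$, and $\chi_{r,m}(z_0)>0$. So every $L_x$ is non-zero. This also completes the proof of Proposition \ref{pr:labels}.

(b) If $s\ne r+m$, the last letter of $x$ equals the first letter of $y$, and \eqref{eq:unlinked} applies. Let $s=r+m$. Denote by $\Phi_r:\mb Z[z+z^{-1}]\to K(\tilde H)$ the additive map sending $(z+z^{-1})^j$ to $f_{w(r,j)}$. By (a), $\Phi_r(\chi_{r,j})=u_{w(r,j)}$.

Only powers $(z+z^{-1})^i$ with $i\equiv m\pmod2$ occur in $\chi_{r,m}$, and for these $f_{w(r,i)}f_{w(s,j)}=f_{w(r,i+j)}$. Hence
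\[
u_{w(r,m)}u_{w(s,m')}=\Phi_r(\chi_{r,m}\chi_{s,m'})=\sum_j\kappa_ju_{w(r,j)}.
\]
So the $\kappa_j$ are composition multiplicities, and are non-negative. Multiply by $u_{x'}$ on the left and by $u_{y'}$ on the right. If $j>0$ and $\kappa_j\ne0$, then $j\equiv m+m'\pmod2$, so $w(r,j)$ has the same first and last letters as $w(r,m+m')$. By the maximality of $m,m'$ and \eqref{eq:unlinked}, we get $u_{x'}u_{w(r,j)}u_{y'}=u_{x'w(r,j)y'}$.
\end{proof}

As a consequence we recover \cite[Theorem 1.4 (b)]{Ch}, with $u'_x$ read as $u^\odot_x$. We also get a criterion for cosemisimplicity over any field; in characteristic zero that question was settled in \cite{Bi2}.

\begin{corollary}\label{co:cosemisimple}
The following are equivalent: (i) $H_1(F)$ is cosemisimple; (ii) $u_x=u_x^\odot$ for all $x$; (iii) $B_r(\alpha,\beta)\ne0$ for all $r,\alpha,\beta$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:sequences}, $[N_x]=[Q_x]=u_x^\odot$. The algebra $\tilde H_X^*$ has dimension $\sum_{x\in X}(\dim Q_x)^2$ by \eqref{eq:dim}, and its largest semisimple quotient has dimension $\sum_{x\in X}(\dim L_x)^2$. So (i) and (ii) both say that $L_x=Q_x$ for all $x$. It is enough to test this on alternating words, where it reads
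\[
\chi_{r,m}(z_0)=D_m=\sum_{\alpha+\beta=m}z_0^{\alpha-\beta}.
\]
Since $z_0>0$, this is (iii).
\end{proof}

We conclude by spelling out the non-normalizable case, say $\delta_0=0\ne\delta_1$. At $[2]=0$, the polynomials $[2j]/[2]$ and $[2j+1]$ take the values $\pm j$ and $\pm1$. Therefore
\[
G_{\alpha,\beta}(0)=\pm\frac{\lfloor(\alpha+\beta)/2\rfloor!}{\lfloor\alpha/2\rfloor!\,\lfloor\beta/2\rfloor!}.
\]
So $B_r(\alpha,\beta)=0$ exactly when this integer vanishes in $k$, or when $r=0$ and $\alpha,\beta$ are both odd. In characteristic zero, it follows that $u_w=\ct w$ for every alternating word other than the $(01)^j$, $j\ge1$, while
\[
u_{(01)^j}=\sum_{i=0}^j(-1)^i\ct{(01)^{j-i}}.
\]
For example, if $k=\mb Q$ and $F^{-1}=\mathrm{diag}(1,1,-2)$, then $\dim L_{01}=7$ and $\dim L_{10}=8$.

\end{document}
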